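\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}^1}
\newcommand{\II}{\mathbb{I}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\kk}{\Bbbk}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\codim}{codim}

\title{Higher dimensional Automorphic Lie Algebras:\\
a short proof of the isomorphism theorem}
\author{Claude}
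\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Knibbeler, Lombardo and Sanders classified the Automorphic Lie Algebras based on
$\mf{sl}(V)$, where $V$ is an irreducible representation of a binary polyhedral group and
the poles lie on an exceptional orbit. They did so by finding a \emph{Chevalley normal form}
for each algebra with computer algebra. We prove their theorem by hand, with one argument
for all groups, representations and orbits. In a suitable basis of invariant vectors the
algebra consists of the traceless polynomial matrices that are block triangular at two
points. A parity argument shows that the blocks are as equal as possible, and the
abelianisation separates the resulting models.

\vspace{0.5cm}
\noindent\textbf{AMS Subject Classification Numbers}\\
13A50: actions of groups on commutative rings, invariant theory;\\
17B05: structure theory of Lie algebras;\\
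17B65: infinite-dimensional Lie algebras.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let a finite group $G$ act on the Riemann sphere and on a Lie algebra $\mf g$. The
equivariant rational maps from the sphere to $\mf g$ with poles on a given orbit $\Gamma$
form an Automorphic Lie Algebra (ALiA),
\[
(\mf g\otimes\CC(\lambda))^G_\Gamma .
\]
Lombardo and Mikhailov \cite{LM} introduced these algebras in order to study reductions of
Lax pairs \cite{Mik}. The first examples suggested that the Lie structure hardly depends on
$G$. This was confirmed for $\mf{sl}_2$ in \cite{LS} and, for dihedral groups, in
\cite{KLSd}.

Knibbeler, Lombardo and Sanders \cite{KLS} settled the \emph{isomorphism question} for
$\mf g=\mf{sl}(V)$, with $V$ an irreducible projective representation of the tetrahedral,
octahedral or icosahedral group and $\Gamma=\Gamma_\zeta$ an exceptional orbit. Their
answer involves the number $\kappa_\zeta$, half the codimension of the subalgebra of $\mf g$
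fixed by the stabiliser of a point of $\Gamma_\zeta$:

\medskip
\emph{Two of these ALiAs are isomorphic precisely when they have the same $\dim V$ and the
same $\kappa_\zeta$.}
\medskip

\noindent
The proof in \cite{KLS} runs through the cases by machine. For each of them it computes
invariant matrices from Molien series and transvectants, searches for a Cartan subalgebra,
and tabulates a normal form and an intertwiner.

Two later papers come closest to a conceptual proof. In \cite{KLSh} the same authors
constrain the structure constants and determine the abelianisation of an ALiA, assuming
that it has a Cartan subalgebra with constant spectrum. Knibbeler \cite{Kn25} constructs
normal forms uniformly, for all simple $\mf g$, when the action on $\mf g$ factors through
$\SL_2(\CC)$, and deduces one direction of the isomorphism statement for such actions. That
hypothesis excludes some of the algebras of \cite{KLS}, for instance those coming from the
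four dimensional irreducible representation of the alternating group $\mathcal A_5$.

The aim of this paper is to prove the whole theorem of \cite{KLS}, including its dihedral
corollary, with neither assumption and without computing a single invariant matrix. There
are three steps.
\begin{enumerate}
\item A stabiliser acts on $V$ with eigenvalue multiplicities that differ by at most one
(Lemma \ref{lem:balanced}).
\item The order of vanishing on the two exceptional orbits without poles defines two flags
of invariant vectors. A basis adapted to both puts the ALiA in Chevalley normal form, and
the multiplicities are the block sizes (Theorem \ref{thm:nf}).
\item The Lie structure determines $\dim V$ and the total number of blocks
(Lemma \ref{lem:invariants}).
\end{enumerate}

Several ingredients have a history. Matrices of invariants and the models are from
\cite{KLS}. Identity \eqref{eq:serre} is proved as in \cite{Kn14,KLSh}; its icosahedral
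case is in \cite{Lu}, where it is attributed to Serre. The quadratic form that we minimise
is in essence Katz's index of rigidity \cite{Ka}, or the Tits form of a star-shaped quiver
\cite{CB}. The flags come from the correspondence between equivariant and parabolic bundles
\cite{MS,BS}, and their stabilisers are familiar as hereditary orders \cite{Re}; for the
local structure of ALiAs see \cite{DKL}. Lifting by elementary matrices, as in
Lemma \ref{lem:adapted}, is a standard device, and the abelianisation in
Lemma \ref{lem:invariants} is a case of the one studied in \cite{KLSh}. Our contribution is
to combine these ideas into a short proof. No result from these references is assumed: we
need only Klein's description of the polyhedral groups and textbook algebra.

Section \ref{sec:groups} fixes the notation and carries out the first step. The adapted
basis is built in Section \ref{sec:vectors} and applied in Section \ref{sec:moi}.
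Section \ref{sec:chev} contains the normal form and the isomorphism theorem, whose proof is
completed in Section \ref{sec:inv}.

\section{Polyhedral groups and Automorphic Lie Algebras}
\label{sec:groups}

\subsection{Automorphic functions}

Let $G\subset\mathrm{PSL}_2(\CC)$ be finite and not cyclic, and let
$G^\flat\subset\SL_2(\CC)$ be its preimage. The group acts on $\CP$, with coordinate
$\lambda=X/Y$. We recall the following classical facts \cite{Klein}. The stabiliser $G_p$
of a point is cyclic, say of order $\nu_p$. It is trivial outside three \emph{exceptional
orbits} $\Gamma_\alpha,\Gamma_\beta,\Gamma_\gamma$, the zero sets of squarefree forms
$\alpha,\beta,\gamma\in\CC[X,Y]$. On these orbits the orders are
\[
(\nu_\alpha,\nu_\beta,\nu_\gamma)=(N,2,2),\quad(3,3,2),\quad(4,3,2),\quad(5,3,2)
\]
for the dihedral group $\mathbb D_N$ ($N\ge2$), the tetrahedral group $\mathbb T$, the
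octahedral group $\mathbb O$ and the icosahedral group $\mathbb Y$, respectively. In every
case
\begin{equation}
\label{eq:RH}
\frac1{\nu_\alpha}+\frac1{\nu_\beta}+\frac1{\nu_\gamma}=1+\frac2{|G|},
\qquad\text{that is,}\qquad
|\Gamma_\alpha|+|\Gamma_\beta|+|\Gamma_\gamma|=|G|+2 .
\end{equation}

Write $\{\alpha,\beta,\gamma\}=\{\zeta,\xi,\eta\}$, where $\Gamma_\zeta$ will carry the
poles, and put $U=\CP\setminus\Gamma_\zeta$. There are unique constants $c,c'$ such that
\[
\II=c\,\frac{\xi^{\nu_\xi}}{\zeta^{\nu_\zeta}},\qquad
\JJ=c'\,\frac{\eta^{\nu_\eta}}{\zeta^{\nu_\zeta}}
\qquad\text{satisfy}\qquad \II+\JJ=1 .
\]
(In \cite{KLS} both functions have the opposite sign.) The function $\II$ is the quotient
map for $G$. Thus $\CC(\lambda)^G=\CC(\II)$ and $\II(U)=\CC$, and for $p\in U$ the function
$\II-\II(p)$ vanishes exactly on the orbit $Gp$, to order $\nu_p$.

Let $\tau:G^\flat\to\GL(V)$, $V=\CC^n$, be irreducible. A \emph{field of definition} is a
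subfield $\kk\subset\CC$ containing the matrix entries of $G^\flat$ and $\tau(G^\flat)$ and
the coefficients of $\alpha,\beta,\gamma$. It contains $c$ and $c'$, since these are the
unique solution of a linear system over $\kk$. One may always take $\kk=\CC$; the fields
used in \cite{KLS} are cyclotomic fields of definition.

\begin{Definition}
The ALiA $(\mf{sl}(V)\otimes\kk(\lambda))^G_\zeta$ is the Lie algebra of traceless
$n\times n$ matrices $A$ over $\kk(\lambda)$ that are regular on $U$ and satisfy
\[
A(g\lambda)=\tau(g)A(\lambda)\tau(g)^{-1},\qquad g\in G^\flat .
\]
We put $\kappa_\zeta=\frac12\codim\mf{sl}(V)^{G_p}$, where $p\in\Gamma_\zeta$.
\end{Definition}

\subsection{Irreducible representations}
\label{sec:irreps}

By Schur's lemma $\tau(-1)=(-1)^\epsilon$ with $\epsilon\in\{0,1\}$. For $p\in\CP$ choose
$g_p\in G^\flat$ mapping to a generator of $G_p$, and a basis $u,u'$ of $\CC^2$ such that
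\[
p=[u],\qquad g_pu=\mu u,\qquad g_pu'=\mu^{-1}u' .
\]
Then $z\mapsto[u+zu']$ is a local coordinate at $p$, and $\mu^2$ is a primitive $\nu_p$-th
root of unity. Since $g_p^{\nu_p}=\mu^{\nu_p}=\pm1$, we have
$\tau(g_p)^{\nu_p}=\mu^{\epsilon\nu_p}$. Hence
\begin{equation}
\label{eq:eigen}
V=\bigoplus_{j\in\mathbb Z/\nu_p}V_{p,j},\qquad
V_{p,j}=\ker\big(\tau(g_p)-\mu^{\epsilon-2j}\big).
\end{equation}
Fix one point $p$ on each exceptional orbit $\Gamma_\theta$,
$\theta\in\{\alpha,\beta,\gamma\}$, and put $m_{\theta,j}=\dim V_{p,j}$. Some of these
multiplicities may be zero. They satisfy
\[
\sum_jm_{\theta,j}=n,\qquad
\sum_jm_{\theta,j}^2=\dim\End(V)^{G_p}=n^2-2\kappa_\theta .
\]

\begin{Lemma}
\label{lem:balanced}
For each $\theta$, the numbers $m_{\theta,j}$, $j\in\mathbb Z/\nu_\theta$, differ from one
another by at most one.
\end{Lemma}

\begin{proof}
Let $\chi$ be the character of the $G$-module $\End(V)$. Consider the sum of $\chi(g)$ over
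all pairs $(p,g)$ with $p$ on an exceptional orbit and $g\in G_p$. Summing over $g$ first
gives $|G|\sum_{\theta,j}m_{\theta,j}^2$. On the other hand, the identity occurs in $|G|+2$
pairs by \eqref{eq:RH}, and any other element occurs in two, as it has two fixed points.
The sum is therefore $|G|\chi(1)+2\sum_g\chi(g)$, and $\sum_g\chi(g)=|G|$ by Schur's lemma.
Thus
\begin{equation}
\label{eq:serre}
\sum_{\theta,j}m_{\theta,j}^2=n^2+2 .
\end{equation}
Now take any integers $x_{\theta,j}$ with $\sum_jx_{\theta,j}=n$ for each $\theta$. By the
Cauchy--Schwarz inequality and \eqref{eq:RH},
\begin{equation}
\label{eq:CS}
\sum_{\theta,j}x_{\theta,j}^2\ \ge\ \sum_\theta\frac{n^2}{\nu_\theta}
=n^2\Big(1+\frac2{|G|}\Big)>n^2 .
\end{equation}
The left side is congruent to $3n$, and so to $n^2$, modulo $2$. It is therefore at least
$n^2+2$, and the multiplicities attain the minimum. If $m_{\theta,i}\ge m_{\theta,j}+2$,
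moving one unit from the first to the second would lower the sum of squares, which is
impossible.
\end{proof}

A \emph{composition} of $n$ is a sequence of positive integers with sum $n$. We call it
\emph{balanced} if its parts differ by at most one. A balanced composition is determined up
to order by $n$ and its number of parts.

\begin{Corollary}
\label{cor:ell}
The nonzero $m_{\theta,j}$ form a balanced composition of $n$ with $\ell_\theta$ parts,
where, for every $G$,
\[
(\ell_\alpha,\ell_\beta,\ell_\gamma)=\big(\min(n,5),\,\min(n,3),\,\min(n,2)\big).
\]
Any two orderings of these parts differ by a cyclic rotation. For given $n$, each of
$\ell_\theta$ and $\kappa_\theta$ determines the other.
\end{Corollary}

\begin{proof}
By Lemma \ref{lem:balanced} there are $\min(n,\nu_\theta)$ nonzero multiplicities. From
\eqref{eq:serre} and \eqref{eq:CS} we get $n^2\le|G|$. As $n$ divides $|G^\flat|$, it
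follows that $n\le3,4,6$ for $\mathbb T,\mathbb O,\mathbb Y$, respectively. For
$\mathbb D_N$ we have $n\le2$, because $G^\flat$ has an abelian subgroup of index two. This
gives the stated values of $\ell_\theta$.

If $\ell_\theta>3$, the parts are $1,\dots,1$ or $2,1,1,1,1$. Whether or not
$\ell_\theta>3$, all parts but at most one are therefore equal, and the claim on rotations
follows. Finally, $\kappa_\theta=\frac12(n^2-\sum_jm_{\theta,j}^2)$ depends only on $n$ and
$\ell_\theta$. It is strictly increasing in $\ell_\theta$: splitting a part lowers the sum
of squares, and balancing the result does not raise it.
\end{proof}

\section{Invariant vectors}
\label{sec:vectors}

We work over $\CC$ until Section \ref{sec:field}. An \emph{invariant vector} is a
$V$-valued rational function $v$ on $\CC^2$, homogeneous of degree $\epsilon$, such that
$v(gw)=\tau(g)v(w)$ for all $g\in G^\flat$. Near a point $p$ we expand $v(u+zu')$ in powers
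of $z$. The lowest exponent that occurs is $\ord_pv$; it is constant along orbits.
Invariance under $g_p$ reads $\tau(g_p)v(u+zu')=\mu^\epsilon v(u+\mu^{-2}zu')$, so that
\begin{equation}
\label{eq:coeff}
\text{the coefficient of $z^j$ in $v(u+zu')$ lies in $V_{p,j}$.}
\end{equation}

Fix integers $r_\xi,r_\eta\ge0$. Their only purpose is to let us choose the order of the
blocks later on. Let $r_p$ be $r_\xi$ on $\Gamma_\xi$, $r_\eta$ on $\Gamma_\eta$ and $0$ on
the rest of $U$, and define
\[
M=\{\,v\text{ invariant}\;:\;\ord_pv\ge r_p\text{ for all }p\in U\,\}.
\]

\begin{Lemma}
\label{lem:free}
$M$ is a free $\CC[\II]$-module of finite rank $d\ge n$.
\end{Lemma}

\begin{proof}
The ring $R$ of regular functions on $U$ is finite over its ring of invariants $\CC[\II]$.
The components of the elements of $M$ lie in $R$ if $\epsilon=0$ and in $RX+RY$ if
$\epsilon=1$. So $M$ is finitely generated and torsion free, hence free.

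Let $p=[u]$ have trivial stabiliser. Choose a homogeneous function $f$ of degree $\epsilon$
with $f(u)=1$, vanishing at the other points of $Gp$, and with $\ord_qf\ge r_q$ for all
$q\in U$. A suitable product of linear forms divided by a power of $\zeta$ will do. For
$e\in V$ the vector $v(w)=\sum_{g\in G^\flat}f(g^{-1}w)\tau(g)e$ belongs to $M$, and
$v(u)=2e$. Evaluation at $u$ thus maps the $d$-dimensional space $M/(\II-\II(p))M$ onto $V$.
\end{proof}

For $p\in U$ put $M_{p,j}=\{v\in M:\ord_pv\ge j\}$. Since $\II-\II(p)$ vanishes only on
$Gp$, and there to order $\nu_p$, we have
\[
M=M_{p,r_p}\supseteq M_{p,r_p+1}\supseteq\dots\supseteq M_{p,r_p+\nu_p}=(\II-\II(p))M .
\]
This is a flag in the vector space $M/(\II-\II(p))M$, and it depends only on the orbit of
$p$. In particular, the members of a basis of $M$ have orders in the range
$r_p\le j<r_p+\nu_p$. We call the basis \emph{adapted at $p$} if, for each $j$ in this
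range, its members of order $j$ give a basis of $M_{p,j}/M_{p,j+1}$. This is a condition on
the image of the basis in $M/(\II-\II(p))M$, and it holds automatically if $\nu_p=1$.

\begin{Lemma}
\label{lem:adapted}
$M$ has a basis $v_1,\dots,v_d$ that is adapted at every point of $U$, and whose orders
$a_i$ on $\Gamma_\xi$ and $b_i$ on $\Gamma_\eta$ satisfy
$a_1\le\dots\le a_d$ and $b_1\ge\dots\ge b_d$.
\end{Lemma}

\begin{proof}
Choose bases of $M/\II M$ and $M/\JJ M$ that fit the two flags, and order them as required.
It suffices to lift both to one basis of $M$, and we are free to rescale their members.
Identify $M$ with $\CC[\II]^d$ so that the first basis is the standard one at $\II=0$. The
second, at $\II=1$, consists of the columns of an invertible matrix $T$. Rescale a column
so that $\det T=1$, and write $T$ as a product of elementary matrices,
$T=\prod_s(1+t_sE_{i_sj_s})$ with $i_s\ne j_s$. The matrix
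\[
\prod_s(1+t_s\,\II\,E_{i_sj_s})\in\SL_d(\CC[\II])
\]
equals $1$ at $\II=0$ and $T$ at $\II=1$. Its columns are the desired basis.
\end{proof}

\begin{Lemma}
\label{lem:leading}
We have $d=n$. At each $p\in U$ the leading coefficients of $v_1,\dots,v_n$ form a basis of
$V$, and exactly $\dim V_{p,j}$ of the $v_i$ have order $j$, for $r_p\le j<r_p+\nu_p$.
\end{Lemma}

\begin{proof}
By \eqref{eq:coeff}, taking the coefficient of $z^j$ embeds $M_{p,j}/M_{p,j+1}$ in
$V_{p,j}$. So the $v_i$ of order $j$ have linearly independent leading coefficients in
$V_{p,j}$. The $\nu_p$ possible values of $j$ index the different summands of
\eqref{eq:eigen}, so all $d$ leading coefficients are linearly independent in $V$. As
$d\ge n$, they form a basis of $V$, and those in $V_{p,j}$ form a basis of $V_{p,j}$.
\end{proof}

\section{Matrices of invariants}
\label{sec:moi}

\subsection{The change of basis}

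Let $P$ be the matrix with columns $v_1,\dots,v_n$. By Lemma \ref{lem:leading},
$\det P\ne0$. Following \cite{KLS}, we call $\psi(A)=P^{-1}AP$ the \emph{matrix of
invariants} of $A$.

\begin{Proposition}
\label{prop:moi}
The map $\psi$ is a $\CC[\II]$-linear Lie algebra isomorphism from
$(\mf{sl}(V)\otimes\CC(\lambda))^G_\zeta$ onto the algebra of those
$F\in\mf{sl}_n(\CC[\II])$ for which
\[
\II\mid F_{ij}\ \text{ whenever }a_i<a_j,\qquad
\JJ\mid F_{ij}\ \text{ whenever }b_i<b_j .
\]
\end{Proposition}

\begin{proof}
Since $P$ is homogeneous, $\psi$ is an automorphism of $\mf{sl}_n(\CC(\lambda))$. Since
$P(gw)=\tau(g)P(w)$, a matrix $A$ is equivariant if and only if the entries of $F=\psi(A)$
are $G$-invariant, that is, lie in $\CC(\II)$. Assume this, and let us see when $A$ is
regular at a point $p\in U$.

Put $o_i=\ord_pv_i$ and $D=\diag(z^{o_1},\dots,z^{o_n})$. By Lemma \ref{lem:leading},
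$P(u+zu')=W(z)D$ with $W$ regular and invertible at $z=0$. Hence $A=W(DFD^{-1})W^{-1}$ is
regular at $p$ if and only if
\[
\ord_pF_{ij}\ge o_j-o_i\qquad\text{for all }i,j .
\]
The left side is $\nu_p$ times the order of $F_{ij}$, as a function of $\II$, at $\II(p)$.
The right side is less than $\nu_p$ in absolute value. So the condition says that $F_{ij}$
has no pole at $\II(p)$, and vanishes there if $o_i<o_j$. Outside
$\Gamma_\xi\cup\Gamma_\eta$ all $o_i$ are zero. Letting $p$ run through $U$ gives the result.
\end{proof}

\subsection{The field of definition}
\label{sec:field}

Proposition \ref{prop:moi} holds with $\CC$ replaced by any field of definition $\kk$.
Indeed, $M$ and its two flags are defined by conditions that are linear over $\kk$:
invariance, having a power of $\zeta$ as denominator, and divisibility by powers of $\xi$
and $\eta$. So they arise by extension of scalars from the $\kk[\II]$-module $M_\kk$ of
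vectors with coefficients in $\kk$, and from flags in it. The module $M_\kk$ is torsion
free, and it is finitely generated because $M=\CC\otimes_\kk M_\kk$ is. Hence it is free,
and the proof of Lemma \ref{lem:adapted} can be carried out in $M_\kk$. Then $P$ has
coefficients in $\kk$, so $\psi$ and $\psi^{-1}$ preserve $\mf{sl}_n(\kk(\lambda))$. The
claim follows because $\CC[\II]\cap\kk(\lambda)=\kk[\II]$.

\section{Chevalley normal form for Automorphic Lie Algebras}
\label{sec:chev}

\subsection{The models}

A composition of $n$ cuts $\{1,\dots,n\}$ into consecutive intervals, its \emph{blocks}.

\begin{Definition}
For compositions $\mathbf m,\mathbf m'$ of $n$ and $i\ne j$ put
\[
c_{ij}=\begin{cases}
\II&\text{if $i<j$ and $i,j$ lie in different blocks of $\mathbf m$,}\\
\JJ&\text{if $i>j$ and $i,j$ lie in different blocks of $\mathbf m'$,}\\
1&\text{otherwise.}
\end{cases}
\]
The \emph{model} $L_\kk(\mathbf m,\mathbf m')$ is the free $\kk[\II]$-module with basis
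\[
H_s=E_{ss}-E_{s+1,s+1}\quad(1\le s<n),\qquad e_{ij}=c_{ij}E_{ij}\quad(i\ne j).
\]
\end{Definition}

The model consists of the traceless matrices over $\kk[\II]$ that are block lower
triangular for $\mathbf m$ at $\II=0$ and block upper triangular for $\mathbf m'$ at
$\II=1$. It is therefore a Lie algebra, and it is defined over $\mathbb Q$. The displayed
basis is a Chevalley normal form in the sense of \cite{KLS}: the $H_s$ act on $e_{ij}$ as
they do on $E_{ij}$, and the remaining nonzero brackets come from
\[
[e_{ij},e_{jl}]=\frac{c_{ij}c_{jl}}{c_{il}}\,e_{il}\quad(i\ne l),\qquad
[e_{ij},e_{ji}]=c_{ij}c_{ji}\,(E_{ii}-E_{jj}).
\]

\begin{Theorem}[Normal form]
\label{thm:nf}
Let $\mathbf m$ and $\mathbf m'$ be any balanced compositions of $n$ with $\ell_\xi$ and
$\ell_\eta$ parts, respectively, and let $\kk$ be a field of definition. Then
\[
(\mf{sl}(V)\otimes\kk(\lambda))^G_\zeta\cong L_\kk(\mathbf m,\mathbf m')
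\]
as Lie algebras over $\kk[\II]$. Among the $c_{ij}$, the function $\II$ occurs
$\kappa_\xi$ times and $\JJ$ occurs $\kappa_\eta$ times.
\end{Theorem}

\begin{proof}
The $a_i$ are nondecreasing and the $b_i$ nonincreasing. So the algebra in
Proposition \ref{prop:moi} is the model whose blocks are the intervals on which $a_i$,
respectively $b_i$, is constant. By Lemma \ref{lem:leading} the first blocks have as sizes
the nonzero terms of
\[
m_{\xi,r_\xi},\ m_{\xi,r_\xi+1},\ \dots,\ m_{\xi,r_\xi+\nu_\xi-1},
\]
and the second have the corresponding sizes for $\eta$, in reverse order. Varying $r_\xi$
and $r_\eta$ rotates the two lists independently. By Corollary \ref{cor:ell} we can
therefore make them equal to $\mathbf m$ and $\mathbf m'$. The number of pairs $i<j$ in
different blocks of $\mathbf m$ is $\frac12(n^2-\sum_jm_{\xi,j}^2)=\kappa_\xi$, and
likewise for $\mathbf m'$.
\end{proof}

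\begin{Example}
For $n=4$ and poles at $\Gamma_\alpha$ we may take $\mathbf m=(1,2,1)$ and
$\mathbf m'=(2,2)$. Then
\[
\sum_{i\ne j}e_{ij}=
\begin{bmatrix}0&\II&\II&\II\\1&0&1&\II\\\JJ&\JJ&0&\II\\\JJ&\JJ&1&0\end{bmatrix},
\]
which is the model $\|A_3^{(5,4)}\|$ of \cite{KLS}. Table \ref{tab:models} gives the choices
that reproduce, entry by entry, all twelve models of that paper. It plays no role in the
proofs.
\end{Example}

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$n$&$\zeta$&$\kappa_\zeta$&$\mathbf m$&$\mathbf m'$&$(\kappa_\xi,\kappa_\eta)$\\
\hline\hline
2&$\alpha,\beta,\gamma$&1&$(1,1)$&$(1,1)$&$(1,1)$\\
\hline
3&$\alpha,\beta$&3&$(1,1,1)$&$(1,2)$&$(3,2)$\\
 &$\gamma$&2&$(1,1,1)$&$(1,1,1)$&$(3,3)$\\
\hline
4&$\alpha$&6&$(1,2,1)$&$(2,2)$&$(5,4)$\\
 &$\beta$&5&$(1,1,1,1)$&$(2,2)$&$(6,4)$\\
 &$\gamma$&4&$(1,1,1,1)$&$(1,1,2)$&$(6,5)$\\
\hline
5&$\alpha$&10&$(2,2,1)$&$(2,3)$&$(8,6)$\\
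 &$\beta$&8&$(1,1,1,1,1)$&$(2,3)$&$(10,6)$\\
 &$\gamma$&6&$(1,1,1,1,1)$&$(2,1,2)$&$(10,8)$\\
\hline
6&$\alpha$&14&$(2,2,2)$&$(3,3)$&$(12,9)$\\
 &$\beta$&12&$(2,1,1,1,1)$&$(3,3)$&$(14,9)$\\
 &$\gamma$&9&$(2,1,1,1,1)$&$(2,2,2)$&$(14,12)$\\
\hline
\end{tabular}
\caption{Block sizes of the models $\|A_{n-1}^{(\kappa_\xi,\kappa_\eta)}\|$ of \cite{KLS}.}
\label{tab:models}
\end{table}

\subsection{The isomorphism theorem}

The next statement is Theorem 5.1 of \cite{KLS} together with its Corollary 5.1. Algebras
given over different fields are compared over a common field of definition, for example
$\CC$.

\begin{Theorem}
\label{thm:main}
Let $G$ and $G'$ be among $\mathbb D_N,\mathbb T,\mathbb O,\mathbb Y$, let $V$ and $V'$ be
irreducible representations of $G^\flat$ and $G'^\flat$, and let $\Gamma_\zeta$ and
$\Gamma_{\zeta'}$ be exceptional orbits of $G$ and $G'$. Let $\kk$ be a field of definition
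for both. Then
\[
(\mf{sl}(V)\otimes\kk(\lambda))^G_\zeta\cong(\mf{sl}(V')\otimes\kk(\lambda))^{G'}_{\zeta'}
\]
as Lie algebras over $\kk$ if and only if $\mf{sl}(V)\cong\mf{sl}(V')$ and
$\kappa_\zeta=\kappa_{\zeta'}$.
\end{Theorem}

\begin{proof}[Proof of sufficiency]
The spaces $V$ and $V'$ have the same dimension $n$. By Corollary \ref{cor:ell} they have
the same triple $(\ell_\alpha,\ell_\beta,\ell_\gamma)$, and $\kappa_\zeta=\kappa_{\zeta'}$
gives $\ell_\zeta=\ell_{\zeta'}$. So the other two orbits can be labelled in such a way that
$\ell_\xi=\ell_{\xi'}$ and $\ell_\eta=\ell_{\eta'}$. By Theorem \ref{thm:nf} both algebras
are isomorphic to the same model.
\end{proof}

\section{Invariants of Automorphic Lie Algebras}
\label{sec:inv}

For the converse we need quantities that depend on the Lie bracket only, and not on the
action of $\kk[\II]$.

\begin{Lemma}
\label{lem:invariants}
Let $L=L_\kk(\mathbf m,\mathbf m')$, where $\mathbf m$ and $\mathbf m'$ are compositions of
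$n\ge2$ with $\ell$ and $\ell'$ parts.
\begin{enumerate}
\item The largest nilpotency index of a nilpotent operator $\ad x$, $x\in L$, is $2n-1$.
\item $\dim_\kk L/[L,L]=\ell+\ell'-2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
1. The algebra $L$ spans $\mf{sl}_n(\kk(\II))$ over $\kk(\II)$. So if $\ad x$ is nilpotent
on $L$, the eigenvalues of the matrix $x$ are all equal, hence zero, and $x^n=0$. Then
\[
(\ad x)^hy=\sum_i(-1)^i\binom hi\,x^{h-i}yx^i
\]
vanishes for $h=2n-1$. For $h=2n-2$ it is a nonzero multiple of $x^{n-1}yx^{n-1}$, which is
not zero when $x=\sum_se_{s,s+1}$ and $y=e_{n1}$.

2. The derived algebra is the $\kk[\II]$-module generated by the brackets of basis elements.
It is thus generated by all $e_{ij}=\frac12[E_{ii}-E_{jj},e_{ij}]$ and by
\[
[e_{ij},e_{ji}]=c_{ij}c_{ji}\,(H_i+\dots+H_{j-1}),\qquad i<j .
\]
Put $q_s=c_{s,s+1}c_{s+1,s}$. Blocks are intervals, so $q_s$ divides $c_{ij}c_{ji}$ whenever
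$i\le s<j$. The diagonal part of $[L,L]$ is therefore generated by the elements $q_sH_s$,
and $L/[L,L]\cong\bigoplus_s\kk[\II]/(q_s)$. The product of the $q_s$ is
$\II^{\ell-1}\JJ^{\ell'-1}$, which has degree $\ell+\ell'-2$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{thm:main}]
Suppose that the two ALiAs are isomorphic. If they are zero, then $\dim V=\dim V'=1$ and
$\kappa_\zeta=\kappa_{\zeta'}=0$. Otherwise Theorem \ref{thm:nf} and
Lemma \ref{lem:invariants} give $\dim V=\dim V'=n$ and
$\ell_\xi+\ell_\eta=\ell_{\xi'}+\ell_{\eta'}$. By Corollary \ref{cor:ell} the sum
$\ell_\alpha+\ell_\beta+\ell_\gamma$ depends only on $n$. Hence $\ell_\zeta=\ell_{\zeta'}$,
and so $\kappa_\zeta=\kappa_{\zeta'}$.
\end{proof}

\begin{Remark}
\label{rem:K}
On the basis of their computations, the authors of \cite{KLS} suggest that the polynomial
$K_{\mf b}=\sum_{i<j}\operatorname{tr}(e_{ij}e_{ji})$ is a further invariant. It does,
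however, depend on the choice of normal form. For $n=4$ and poles at $\Gamma_\alpha$,
Theorem \ref{thm:nf} allows $\mathbf m'=(2,2)$ with either $\mathbf m=(1,2,1)$ or
$\mathbf m=(2,1,1)$. These give $K_{\mf b}=2\II+\JJ+3\II\JJ$ and
$K_{\mf b}=1+\II+4\II\JJ$, respectively.
\end{Remark}

\section{Conclusions}

The proof explains why the group disappears from the classification. An ALiA based on
$\mf{sl}(V)$ retains from $G$ and $V$ only the eigenvalue multiplicities of the two
stabilisers away from the poles, in their cyclic order. Irreducibility forces these
multiplicities to be as equal as possible, so that they depend only on $\dim V$ and on the
choice of orbit. The Cartan subalgebra, which had to be searched for in \cite{KLS}, is the
algebra of diagonal matrices in an adapted basis.

Like \cite{KLS}, we have treated inner actions on $\mf{sl}_n$ with poles on an exceptional
orbit. The orthogonal and symplectic cases conjectured there would call for an adapted
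basis that also respects a bilinear form, and we make no claim about them here.

\begin{thebibliography}{99}

\bibitem{BS} V.~Balaji and C.~S.~Seshadri,
Moduli of parahoric $\mathcal G$-torsors on a compact Riemann surface,
arXiv:1009.3485.

\bibitem{CB} W.~Crawley-Boevey,
On matrices in prescribed conjugacy classes with no common invariant subspace and sum zero,
\emph{Duke Math. J.} 118 (2003), 339--352.

\bibitem{DKL} D.~Duffield, V.~Knibbeler and S.~Lombardo,
Wild local structures of automorphic Lie algebras, arXiv:2010.14264.

\bibitem{Ka} N.~M.~Katz, \emph{Rigid Local Systems}, Princeton University Press, 1996.

\bibitem{Klein} F.~Klein,
\emph{Lectures on the Icosahedron and the Solution of Equations of the Fifth Degree},
Dover, 1956.

\bibitem{Kn14} V.~Knibbeler, \emph{Invariants of Automorphic Lie Algebras}, PhD thesis,
Northumbria University, 2014; arXiv:1504.03616.

\bibitem{Kn25} V.~Knibbeler,
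A uniform construction of Chevalley normal forms for automorphic Lie algebras on the
Riemann sphere, arXiv:2503.17801.

\bibitem{KLSd} V.~Knibbeler, S.~Lombardo and J.~A.~Sanders,
Automorphic Lie algebras with dihedral symmetry,
\emph{J. Phys. A} 47 (2014), 365201; arXiv:1410.2914.

\bibitem{KLS} V.~Knibbeler, S.~Lombardo and J.~A.~Sanders,
Higher dimensional Automorphic Lie Algebras,
\emph{Found. Comput. Math.} 17 (2017), 987--1035.
References are to the preprint, arXiv:1504.06777.

\bibitem{KLSh} V.~Knibbeler, S.~Lombardo and J.~A.~Sanders,
Hereditary Automorphic Lie Algebras, arXiv:1511.06327.

\bibitem{LM} S.~Lombardo and A.~V.~Mikhailov,
Reduction groups and automorphic Lie algebras,
\emph{Comm. Math. Phys.} 258 (2005), 179--202.

\bibitem{LS} S.~Lombardo and J.~A.~Sanders,
On the classification of automorphic Lie algebras,
\emph{Comm. Math. Phys.} 299 (2010), 793--824.

\bibitem{Lu} G.~Lusztig,
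Homomorphisms of the alternating group $\mathcal A_5$ into reductive groups,
\emph{J. Algebra} 260 (2003), 298--322.

\bibitem{MS} V.~B.~Mehta and C.~S.~Seshadri,
Moduli of vector bundles on curves with parabolic structures,
\emph{Math. Ann.} 248 (1980), 205--239.

\bibitem{Mik} A.~V.~Mikhailov,
The reduction problem and the inverse scattering method,
\emph{Physica D} 3 (1981), 73--117.

\bibitem{Re} I.~Reiner, \emph{Maximal Orders}, Academic Press, 1975.

\end{thebibliography}

\end{document}
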